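\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmi}{Theorem}
\newtheorem*{propi}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Moments of the number of tangent flats]{On the moments of the number of flats tangent to convex hypersurfaces in random position}
\author{Claude}
\date{Autonomous unpublished manuscript}

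\begin{document}

\begin{abstract}
Let $N$ be the number of $k$-flats tangent to $d=(k+1)(n-k)$ convex hypersurfaces of $\RP^n$ in random position. Kozhasov and Lerario computed $\E N$ and deduced that it is bounded independently of the hypersurfaces, although $N$ itself is not. We prove that, for all $k$ and $n$,
\[
\E N^4\le c_n
\]
with a constant that depends on $n$ only. This is the largest exponent for which such a statement holds: in the plane no moment of order greater than $4$ is universally bounded. More generally, for all $k$ and $n$, no moment of order greater than $\min\{2n,9\}$ is universally bounded.

We also show that the optimal universal bound for $\E N$ is $2^d$ times the expected degree of the Grassmannian, and that the formula for $\E N$ holds for arbitrary smooth submanifolds, with no nondegeneracy assumption.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Common tangents to hypersurfaces in random position}
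Fix $n\ge2$ and $0\le k\le n-1$. Let $\G=\G(k,n)$ be the Grassmannian of $k$-flats in $\RP^n$ and let $d=(k+1)(n-k)$ be its dimension. For a smooth hypersurface $X\subset\RP^n$ we write $\Omega_k(X)\subset\G$ for the set of its tangent $k$-flats. As in \cite{KL}, we call $X$ \emph{convex} if it bounds a strictly convex body in some affine chart. Given $X_1,\dots,X_d$ and independent uniform elements $g_1,\dots,g_d\in O(n+1)$, we study the random variable
\[
N=\#\,\Omega_k(g_1X_1)\cap\dots\cap\Omega_k(g_dX_d).
\]

The main theorem of Kozhasov and Lerario \cite{KL}, together with its corollary, states that for convex hypersurfaces
\begin{equation}\label{eq:KL}
\E N=\delta_{k,n}\prod_{i=1}^d\frac{|\Omega_k(X_i)|}{|\Sch(k,n)|}\le\delta_{k,n}\cdot4^d .
\end{equation}
Here $\Sch(k,n)$ is the variety of $k$-flats that meet a given $(n-k-1)$-flat, and $|\cdot|$ is the $(d-1)$-dimensional volume. The \emph{expected degree} $\delta_{k,n}$ of B\"urgisser and Lerario \cite{PSC} is the average number of points common to $d$ random copies of $\Sch(k,n)$.

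The inequality in \eqref{eq:KL} is universal, in the sense that it does not involve the hypersurfaces. It has no deterministic counterpart, since four convex surfaces in general position can have arbitrarily many common tangent lines \cite[Section 6]{KL}. This raises the question of how rare such positions are. From \eqref{eq:KL} one only learns that $\PP(N\ge m)=O(1/m)$, and one gets no information on the variance of $N$.

\subsection{Higher moments}
Our main result extends the universal bound from the first moment to the fourth (see Theorem \ref{thm:main}).

\begin{thmi}[Universal bound for the fourth moment]
There is a constant $c_n$ such that, for every $k$ and all convex hypersurfaces $X_1,\dots,X_d\subset\RP^n$,
\[
\E N^4\le c_n .
\]
In particular the variance of $N$ is universally bounded, and $\PP(N\ge m)\le c_nm^{-4}$.
\end{thmi}

In the opposite direction we prove the following (see Theorem \ref{thm:lower}).

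\begin{thmi}[Polynomial tails]
There is $c_n'>0$ such that, for every $k$ and every large $m$, there are convex hypersurfaces in $\RP^n$ for which
\[
\PP(N\ge m)\ge c_n'\,m^{-\min\{2n,\,9\}}.
\]
\end{thmi}

Taking $n=2$, we conclude that \emph{$\E N^p$ has a universal bound for all $k$ and $n$ if and only if $p\le4$} (here $p>0$).

\begin{example}[Lines tangent to four surfaces]
Four convex surfaces in random position in $\RP^3$ have at least $m$ common tangent lines with probability $O(m^{-4})$, whatever their shapes. For suitable shapes this probability is at least a constant times $m^{-6}$.
\end{example}

\begin{remark}
For an individual pair $(k,n)$ with $n\ge3$ we do not determine the critical order of the moments. The two theorems place it between $4$ and $\min\{2n,9\}$.
\end{remark}

Let us describe the proof of the upper bound. At a common tangent, let $J$ be the absolute determinant of the unit normals to the $d$ manifolds of tangents. By the Cauchy--Schwarz inequality, $N^4\le(\sum J)^2(\sum 1/J)^2$. We estimate the second factor on average, by studying pairs of tangent flats. When $k=0$ the first factor is bounded, because distinct vertices of a convex set have non-overlapping normal cones. When $0<k<n-1$, however, $\Omega_k(X)$ is saddle shaped, and its curvatures are not uniformly bounded on either side. The key fact is that they are rarely large on both sides at once. Outside a set of volume $O(t^{-2})$, the manifold $\Omega_k(X)$ can be touched locally, from at least one side, by a ball of radius comparable to $1/t$ (Proposition \ref{prop:curv}).

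\subsection{The average}
We also sharpen both parts of \eqref{eq:KL}. These two results are much easier than the previous ones (see Proposition \ref{prop:mean} and Theorem \ref{thm:general}).

\begin{propi}[The optimal bound for the average]
The supremum of $\E N$ over all convex hypersurfaces equals $\delta_{k,n}\cdot2^d$.
\end{propi}

\begin{thmi}[The product formula in general]
The equality in \eqref{eq:KL} holds for arbitrary smooth submanifolds $X_1,\dots,X_d\subset\RP^n$ of positive codimension.
\end{thmi}

Beyond the convex case, the equality was proved in \cite{KL} for semialgebraic hypersurfaces under two nondegeneracy conditions, and in \cite{PSC} for semialgebraic sets of dimension $n-k-1$.

\subsection{Related work}
The approach of \cite{PSC,KL} was continued by Lerario and Mathis \cite{LM}, who found the asymptotics of $\delta_{k,n}$ for fixed $k$. Breiding, B\"urgisser, Lerario and Mathis \cite{BBLM} developed it into an intersection theory for homogeneous spaces. These works concern averages, and we know of no earlier universal bound for a higher moment of $N$. Higher moments of numbers of solutions have been studied for smooth maps \cite{YC} and for smooth Gaussian fields \cite{GS}. Those estimates depend on bounds for higher derivatives, which are not available here.

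Several of our tools have classical models. Measure estimates for touching paraboloids are standard for elliptic equations \cite{CC}; see \cite{SW} for balls touching a convex body and \cite{Hirsch} for rank-one convex functions. Counting vertices through their normal cones is familiar from the Alexandrov--Bakelman--Pucci estimate and from proofs of Andrews' theorem \cite{Andrews}. The choice of scale in the proof of Theorem \ref{thm:main} is a form of Wolff's two-ends reduction \cite{Wolff}.

\section{Preliminaries}

\subsection{Notation}
We regard a $k$-flat as a $(k+1)$-dimensional subspace $\Lambda\subset\R^{n+1}$. The tangent space $T_\Lambda\G=\Hom(\Lambda,\Lambda^\perp)$ carries the Frobenius norm, and each flat close to $\Lambda$ is the graph of a unique $A\in\Hom(\Lambda,\Lambda^\perp)$. For $x\in\Lambda$ and $\nu\in\Lambda^\perp$, we denote by $\nu\otimes x$ the rank one operator whose scalar product with $A$ is $\ip{\nu}{Ax}$.

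We write $a\lesssim b$ or $a=O(b)$ when the implied constant depends only on $n$, and $a\asymp b$ when $a\lesssim b\lesssim a$. The symbol $B_r$ denotes a ball of radius $r$. We use two standard facts about maximal functions \cite{Stein}. The maximal operator along a coordinate direction has weak type $(1,1)$, and the maximal operator over axis-parallel boxes is bounded on $L^2$.

\subsection{Integral geometry}
A smooth hypersurface of $\G$ is \emph{coisotropic} if its normal vectors have rank one. For such hypersurfaces $E_1,\dots,E_d$, the Poincar\'e formula of \cite[Theorem 3.19]{PSC} (see also \cite[Sections 2.3 and 2.4]{KL}) reads
\begin{equation}\label{eq:poincare}
\E\#\,g_1E_1\cap\dots\cap g_dE_d=\delta_{k,n}\prod_{i=1}^d\frac{|E_i|}{|\Sch(k,n)|}.
\end{equation}
Both sides are measures in each argument, so the formula extends from open subsets to Borel subsets of coisotropic hypersurfaces. In particular, the intersection points almost surely avoid any prescribed null subsets of the hypersurfaces.

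\subsection{Transversality}
Let $X\subset\RP^n$ be a smooth embedded submanifold of positive codimension. Let $\widetilde\Omega_k(X)$ be the set of triples $([x],\Lambda,[\nu])$ such that $[x]\in X$, the vector $\nu\in x^\perp$ is a unit normal to $X$ at $[x]$, and $x\in\Lambda\subset\nu^\perp$. This is a manifold of dimension $(n-1)+k(n-1-k)=d-1$. Let $\psi:\widetilde\Omega_k(X)\to\G$ be the projection and let $\Omega_k(X)$ be its image. For hypersurfaces this agrees with the earlier definition.

Along a curve in $\widetilde\Omega_k(X)$ we have $\ip{\nu}{\dot\Lambda x}=\ip{\nu}{\dot x}=0$. Hence, wherever $\psi$ is an immersion, it parametrizes a coisotropic hypersurface with normal $\nu\otimes x$.

\begin{lemma}\label{lem:sard}
For smooth submanifolds $X_1,\dots,X_d$, the following holds almost surely. Whenever $g_1\psi_1(z_1)=\dots=g_d\psi_d(z_d)$, each $\psi_i$ is an immersion at $z_i$, and the $d$ resulting normal vectors are linearly independent.
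\end{lemma}

\begin{proof}
Since $O(n+1)$ is transitive on $\G$, the solutions $(g,z)$ of these equations form a manifold of the same dimension as $O(n+1)^d$. The stated conditions say that $(g,z)$ is a regular point of the projection $(g,z)\mapsto g$. Now apply Sard's theorem.
\end{proof}

\section{The manifold of tangents}

In Sections \ref{sec:curv} and \ref{sec:pairs}, $X$ is a convex hypersurface with definite second fundamental form. Then $\psi$ is an embedding \cite[Section 3]{KL}. Choose one of the two convex cones in $\R^{n+1}$ whose boundary lies over $X$. Each $\Lambda\in\Omega_k(X)$ determines a unit vector $x\in\Lambda$ on the boundary of this cone, and the outer unit normal $\nu\in\Lambda^\perp$ at $x$. For any two such triples $(x,\Lambda,\nu)$ and $(x',\Lambda',\nu')$, convexity gives
\begin{equation}\label{eq:convex}
\ip{\nu}{x'}\le0 .
\end{equation}

\begin{defi}[Patch]
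Fix a sufficiently small $\kappa=\kappa(n)>0$. A \emph{patch} is a Borel set $P\subset\Omega_k(X)$ on which each of $x$, $\Lambda$, $\nu$ varies by at most $\kappa$.
\end{defi}

The space of all triples is compact. Therefore $\Omega_k(X)$ is a union of $O(1)$ patches, independently of $X$.

\subsection{Saddle functions}
We start with the analytic estimate that controls the curvature of a patch. Put $l=n-1-k$. For a Lipschitz function $f$ on $\R^{n-1}$ and a point $\xi$ where $f$ is differentiable, set
\[
\Theta^\pm(\xi)=\sup_{\eta\neq0}\ \pm\frac{f(\xi+\eta)-f(\xi)-\ip{\nabla f(\xi)}{\eta}}{|\eta|^2}.
\]

\begin{lemma}\label{lem:saddle}
Let $f(u,w)$ be a function on $\R^l\times\R^k$ that is convex in $u$, concave in $w$, and $1$-Lipschitz in each of them. Then, for all $t,r>0$,
\begin{align}
|\{\max(\Theta^+,\Theta^-)>t\}\cap B_r|&\lesssim r^{n-2}\,t^{-1},\label{eq:weak1}\\
|\{\min(\Theta^+,\Theta^-)>t\}\cap B_1|&\lesssim t^{-2}.\label{eq:weak2}
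\end{align}
\end{lemma}

\begin{proof}
After translating and replacing $f(\xi)$ by $f(r\xi)/r$, we may assume that the ball is the unit ball. We may also assume that $t$ is large. The gradients of the mollifications $f_\epsilon$ converge almost everywhere, so $\Theta^\pm(f)\le\liminf\Theta^\pm(f_\epsilon)$ almost everywhere. By Fatou's lemma we may thus assume that $f$ is smooth.

Let $e$ and $e'$ range over the coordinate vectors of $\R^l$ and of $\R^k$ respectively, taken with both signs. Subscripts $e,e'$ denote derivatives.

\emph{Step 1: mixed derivatives are square integrable.} Since $f_{ee}\ge0\ge f_{e'e'}$ and $\nabla f$ is bounded, these two second derivatives have $L^1$ norm $O(1)$ on any fixed ball. Let $\chi\ge0$ be a smooth cutoff and let $\Psi$ be locally Lipschitz. Integration by parts gives
\begin{equation}\label{eq:parts}
\int\chi^2\,(f_{ee}\Psi_{e'}-f_{ee'}\Psi_e)=2\int\chi\,\Psi\,(\chi_ef_{ee'}-\chi_{e'}f_{ee}).
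\end{equation}
The choice $\Psi=-f_{e'}$ yields $\int\chi^2f_{ee'}^2\lesssim1+\int\chi|f_{ee'}|$, hence $\int\chi^2f_{ee'}^2\lesssim1$.

Let $H(\xi)$ be the supremum of the averages of $|\nabla_u\nabla_wf|$ over axis-parallel boxes that contain $\xi$ and have sides at most $n$. By continuity we may include boxes of lower dimension. On any fixed ball we then have
\begin{equation}\label{eq:H}
\int H^2\lesssim1 .
\end{equation}

\emph{Step 2: reduction to coordinate directions.} Fix $\xi$ and put $G(\eta)=f(\xi+\eta)-f(\xi)-\ip{\nabla f(\xi)}{\eta}$. For $0<\rho\le n$ define
\[
a_{e,\rho}(\xi)=\rho^{-2}G(\rho e),\qquad b_{e',\rho}(\xi)=-\rho^{-2}G(\rho e').
\]
Let $a$ and $b$ be their suprema over directions and radii, an empty supremum being $0$. By Taylor's formula,
\begin{equation}\label{eq:ab}
a_{e,\rho}(\xi)\le\frac1\rho\int_0^\rho f_{ee}(\xi+se)\,ds,\qquad
b_{e',\rho}(\xi)\le\frac1\rho\int_0^\rho|f_{e'e'}|(\xi+se')\,ds .
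\end{equation}

Let $\eta=(u,w)$ with $0<|\eta|\le1$, and put $\rho=n|\eta|$. If $l=0$ then $G\le0$. Otherwise $u$ lies in the convex hull of the points $\rho e$. Convexity in $u$, followed by concavity in $w$, gives
\[
G(u,w)\le\max_eG(\rho e,w)\le\max_e\big(G(\rho e,0)+|w|\,|\nabla_wG(\rho e,0)|\big)\lesssim(a+H)|\eta|^2 .
\]
For $|\eta|\ge1$ we have $|G(\eta)|\lesssim|\eta|^2$. Arguing in the same way for $-f$, we obtain
\begin{equation}\label{eq:pointwise}
\Theta^+\lesssim1+a+H,\qquad\Theta^-\lesssim1+b+H .
\end{equation}
Now \eqref{eq:weak1} follows from \eqref{eq:H}, \eqref{eq:ab} and the weak type $(1,1)$ inequality.

\emph{Step 3: both sides at once.} Fix $e$ and $e'$. Let $Z$ be the set of $\xi\in B_1$ such that
\[
H(\xi)\le t/4,\qquad a_{e,\rho}(\xi)>t,\qquad b_{e',\rho'}(\xi)>t\qquad\text{for some }0<\rho\le\rho'\le n .
\]
By \eqref{eq:H} and \eqref{eq:pointwise}, it suffices to prove $|Z|\lesssim t^{-2}$. Indeed, the case $\rho'\le\rho$ follows on passing to $-f$ and exchanging $u$ with $w$.

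Let $U=\{\sup_{\rho\le n}b_{e',\rho}>t/2\}$. We have
\[
b_{e',\rho'}(\xi)=\frac1{\rho'^2}\int_0^{\rho'}\big(f_{e'}(\xi)-f_{e'}(\xi+s'e')\big)\,ds'.
\]
For $\xi\in Z$ and $0\le s\le\rho$, this formula gives
\[
|b_{e',\rho'}(\xi+se)-b_{e',\rho'}(\xi)|\le2H(\xi)\,s/\rho'\le t/2 .
\]
Thus the segment $\xi+[0,\rho]e$ lies in $U$. By \eqref{eq:ab}, the average of $f_{ee}$ on this segment exceeds $t$. The weak type inequality in the direction $e$ therefore implies
\begin{equation}\label{eq:Z}
|Z|\lesssim\frac1t\int_{U\cap B_{n+1}}f_{ee}.
\end{equation}

To bound this integral we apply \eqref{eq:parts}, with $\chi=1$ on $B_{n+1}$, to the function
\[
\Psi(\xi)=\max_{0\le\rho\le n}\Big(-\int_0^1f_{e'}(\xi+s\rho e')\,ds-\frac{t\rho}2\Big).
\]
It is locally Lipschitz and $|\Psi|\le1$. Wherever it is differentiable, its gradient equals that of the bracket at a maximizing $\rho$. Hence $|\Psi_e|\le H$ and $\Psi_{e'}\ge0$ almost everywhere. The bracket equals $-f_{e'}(\xi)+\rho\,(b_{e',\rho}(\xi)-t/2)$. So on $U$ a maximizing $\rho$ is positive and satisfies $b_{e',\rho}>t/2$, and \eqref{eq:ab} gives $\Psi_{e'}>t/2$ almost everywhere on $U$. Consequently
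\[
\frac t2\int_U\chi^2f_{ee}\le\int\chi^2|f_{ee'}|\,H+O(1)\lesssim1 .
\]
Together with \eqref{eq:Z}, this proves \eqref{eq:weak2}.
\end{proof}

\subsection{One-sided curvature bounds}\label{sec:curv}

\begin{prop}\label{prop:curv}
On every patch $P$ there are Borel functions $K^+,K^-:P\to[1,\infty]$ with the following properties, where $K=\min(K^+,K^-)$ and $L=\max(K^+,K^-)$.
\begin{enumerate}
\item Let $\Lambda,\Lambda'\in P$ be at distance $r>0$, and let $\Lambda'$ be the graph of $A:\Lambda\to\Lambda^\perp$. Then
\[
\pm\ip{\nu}{Ax}\lesssim K^\pm(\Lambda)\,r^2,\qquad|x-x'|+|\nu-\nu'|\lesssim L(\Lambda)\,r .
\]
\item For $t>0$ and every ball $B_r\subset\G$ with $r\le1$,
\[
|\{K>t\}|\lesssim t^{-2},\qquad|\{L>t\}\cap B_r|\lesssim r^{d-1}\min\Big(1,\frac1{tr}\Big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Fix a triple $(x_0,\Lambda_0,\nu_0)$ of $P$. In the affine chart $x_0+x_0^\perp$, choose orthonormal coordinates $(\bar v,\bar y,\bar z)\in\R^k\times\R^l\times\R$ such that $\Lambda_0=\{\bar y=0,\ \bar z=0\}$ and the $\bar z$-axis points along $-\nu_0$. A flat near $\Lambda_0$ has equations
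\[
\bar y=u+M\bar v,\qquad\bar z=\zeta+\ip{w}{\bar v}.
\]
For $\Lambda\in P$, let $v$ be the $\bar v$-coordinate of the point of tangency. The tangent hyperplane at that point is the graph of a function
\[
\ell_\Lambda(\bar v,\bar y)=\zeta+\ip{w}{\bar v}+\ip{q}{\bar y-u-M\bar v}.
\]
The quantities $(M,u,w,\zeta,v,q)$ are smooth local coordinates on the space of all triples, and they are $O(\kappa)$ on $P$.

The function $\phi=\sup_{\Lambda\in P}\ell_\Lambda$ is convex and $1$-Lipschitz. By \eqref{eq:convex}, it agrees with $\ell_\Lambda$ at the point of tangency of $\Lambda$. For each $M$, the function
\[
f_M(\bar u,\bar w)=\min_{|\bar v|\le1}\big(\phi(\bar v,\bar u+M\bar v)-\ip{\bar w}{\bar v}\big)
\]
satisfies the hypotheses of Lemma \ref{lem:saddle}.

Let $\Lambda,\Lambda'\in P$ and put $\Delta=M'-M$. Using $\phi\ge\ell_{\Lambda'}$ in the first line and testing $\bar v=v'$ in the second, we find that for all $\bar u,\bar w$
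\begin{equation}\label{eq:subsuper}
\begin{aligned}
f_M(\bar u,\ w'-\Delta^Tq')&\ge\zeta'+\ip{q'}{\bar u-u'},\\
f_M(u'+\Delta v',\ \bar w)&\le\zeta'-\ip{v'}{\bar w-w'}.
\end{aligned}
\end{equation}
Taking $\Lambda'=\Lambda$ shows that $\zeta=f_M(u,w)$, and that $\nabla f_M(u,w)=(q,-v)$ whenever this gradient exists. Define
\begin{gather*}
G(\bar u,\bar w)=f_M(\bar u,\bar w)-\zeta-\ip{q}{\bar u-u}+\ip{v}{\bar w-w},\\
K^\pm(\Lambda)=1+\sup_{\xi\ne(u,w)}\frac{\mp G(\xi)}{|\xi-(u,w)|^2}.
\end{gather*}

\emph{Proof of (1).} Consider the point of $\Lambda'$ with $\bar v=v$. Its height above the graph of $\ell_\Lambda$ is
\[
D=\zeta'-\zeta-\ip{q}{u'-u+\Delta v}+\ip{v}{w'-w}.
\]
This point is $c\,(x+Ax)+O(r^2)$ modulo $\Lambda$, with $c\asymp1$. Hence $D=-c'\ip{\nu}{Ax}+O(r^2)$ with $c'\asymp1$. Substituting $\bar u=u'+\Delta v$ and $\bar w=w'-\Delta^Tq$ in \eqref{eq:subsuper}, we get
\[
G(u'+\Delta v',\ w'-\Delta^Tq)\le D\le G(u'+\Delta v,\ w'-\Delta^Tq').
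\]
Both arguments of $G$ are within $O(r)$ of $(u,w)$. This proves the first inequality.

Now let $\xi^*=(u'+\Delta v',\,w'-\Delta^Tq')$. At this point both lines of \eqref{eq:subsuper} are equalities. Therefore, for $\eta\in\R^l$ and $\eta'\in\R^k$,
\[
G(\xi^*+(\eta,0))-G(\xi^*)\ge\ip{q'-q}{\eta},\qquad G(\xi^*)-G(\xi^*+(0,\eta'))\ge\ip{v'-v}{\eta'}.
\]
For $|\eta|,|\eta'|\le r$ the left-hand sides are $O(L(\Lambda)r^2)$. So $|q'-q|+|v'-v|\lesssim L(\Lambda)r$, which gives the second inequality.

\emph{Proof of (2).} Since $\zeta=f_M(u,w)$, the patch projects injectively to the coordinates $(M,u,w)$. The tangent hyperplane to $\Omega_k(X)$ at $\Lambda$ is $\{D=0\}$, which has bounded slope. So volume on $P$ is comparable to Lebesgue measure in $(M,u,w)$, and in particular $|P\cap B_r|\lesssim r^{d-1}$. Almost everywhere on $P$ we have $K^\pm=1+\Theta^\mp(f_M)$. It remains to apply Lemma \ref{lem:saddle} for each $M$, and to integrate over the $d-n$ entries of $M$.
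\end{proof}

\subsection{Pairs of tangent flats}\label{sec:pairs}
Let $E$ be a Borel subset of a patch. Rotating $\Lambda\in E$ in the plane spanned by $x$ and $\nu$ moves it along the unit speed geodesic normal to $\Omega_k(X)$. Let $E^\epsilon$ be the tube swept out by the rotations through angles less than $\epsilon$. For small $\epsilon$, depending on $X$, the tube is embedded and $\mathrm{vol}(E^\epsilon)\asymp\epsilon|E|$.

We extend $x$ and $\nu$ to $E^\epsilon$ by rotating them together with $\Lambda$. They vary by at most $2\kappa$, and \eqref{eq:convex} becomes
\begin{equation}\label{eq:convexeps}
\ip{\nu}{x'}\le2\epsilon\qquad\text{for all }\Lambda,\Lambda'\in E^\epsilon .
\end{equation}
For an operator $A$ of full rank, let $\|A\|$ and $\sigma(A)>0$ be its largest and smallest singular values. Put $W(A)=\log(2\|A\|/\sigma(A))$.

\begin{lemma}\label{lem:two}
Let $\Lambda_1$ be the graph of an operator $A_0:\Lambda_0\to\Lambda_0^\perp$ of full rank, with $r=\|A_0\|\le1$. For uniform $g\in O(n+1)$ and small $\epsilon$, uniformly in $A_0$,
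\[
\PP(g\Lambda_0\in E^\epsilon,\ g\Lambda_1\in E^\epsilon)\lesssim\epsilon^2\,|E|\,\frac{W(A_0)}{r}.
\]
\end{lemma}

\begin{proof}
Put $\Lambda=g\Lambda_0$ and $\Lambda'=g\Lambda_1$, and write $\Lambda'$ as the graph of $A:\Lambda\to\Lambda^\perp$. Given $\Lambda$, the law of $A$ is invariant under $O(\Lambda)\times O(\Lambda^\perp)$. When both flats are in $E^\epsilon$, we can write
\[
x'=y+Ay,\qquad\nu'=\mu-A^T\mu,\qquad y\in\Lambda,\quad\mu\in\Lambda^\perp,
\]
with $|y-x|\le2\kappa$ and $|\mu-\nu|\le2\kappa$. Consider the four distances
\begin{align*}
\dist(x',\Lambda)&=|Ay|,&\dist(\nu',\Lambda^\perp)&=|A^T\mu|,\\
\dist(x,\Lambda')&\ge|Ax|/\sqrt2,&\dist(\nu,\Lambda'^\perp)&\ge|A^T\nu|/\sqrt2 .
\end{align*}

We may restrict to the event that the first distance is the largest. Indeed, some orthogonal map exchanges $\Lambda_0$ and $\Lambda_1$, so $(\Lambda,\Lambda')$ and $(\Lambda',\Lambda)$ have the same law. Moreover, we will only use \eqref{eq:convexeps} and the small variation of $x$ and $\nu$, and these are preserved by the duality $(x,\Lambda,\nu)\mapsto(\nu,\Lambda^\perp,x)$.

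One of $A$ and $A^T$ is injective, so on this event $\sigma(A_0)/2\le|Ay|\le r$. The event is therefore covered by $O(W(A_0))$ events of the form
\begin{equation}\label{eq:event}
\Lambda,\Lambda'\in E^\epsilon,\qquad h\le|Ay|\le2h,\qquad|A^T\mu|\le2h,\qquad|Ax|\le3h .
\end{equation}
Since $\PP(\Lambda\in E^\epsilon)\lesssim\epsilon|E|$, it suffices to show that, given $\Lambda\in E^\epsilon$, the event \eqref{eq:event} has probability $O(\epsilon/r)$.

The number $|Ax|/r$ is at least the absolute value of a coordinate of a uniform unit vector in $\Lambda$. Hence
\begin{equation}\label{eq:smallball}
\PP(|Ax|\le3h\mid\Lambda)\lesssim h/r .
\end{equation}
This settles the case $h\le\epsilon/\kappa$. Assume from now on that $\epsilon<\kappa h$.

By \eqref{eq:convexeps} we have $\ip{\nu}{Ay}\le2\epsilon$ and $\ip{\mu}{Ax}\ge-2\epsilon$. The identity
\[
\ip{\nu}{Ay}=\ip{\mu}{Ax}+\ip{A^T\mu}{y-x}+\ip{\nu-\mu}{Ay}
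\]
then shows that $|\ip{\nu}{Ay}|\le10\kappa h$ on \eqref{eq:event}. Fix an orthonormal basis of $\Lambda^\perp\cap\nu^\perp$. As $\kappa$ is small, one of its vectors, taken with a suitable sign and called $e$, satisfies
\begin{equation}\label{eq:e}
\ip{e}{Ay}\ge\frac h{2\sqrt n}.
\end{equation}
(If $\Lambda^\perp\cap\nu^\perp=0$, the event is empty.) We may fix $e$ and add \eqref{eq:e} to the event.

Let $R_\theta$ be the rotation of $\Lambda^\perp$ that turns $e$ towards $\nu$ through the angle $\theta$. Suppose that $A_1$ and $A_2=R_\theta A_1$ both belong to the event, with $0<\theta\le\kappa$. Applying \eqref{eq:convexeps} to their graphs, we get
\[
2\epsilon\ge\ip{\mu_1}{(A_2-A_1)y_2}=\ip{\mu_1}{(1-R_{-\theta})A_2y_2}\ge\theta\,\big(\ip{e}{A_2y_2}-10\kappa h\big).
\]
Thus $\theta\lesssim\epsilon/h$. Covering the circle by arcs of length $\kappa$, we see that the event occupies a fraction $O(\epsilon/h)$ of each orbit $\{R_\theta A\}$. The quantity $|Ax|$ is constant on orbits. By \eqref{eq:smallball}, the conditional probability of the event is therefore $O\big(\frac\epsilon h\cdot\frac hr\big)$.
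\end{proof}

\section{Convex hypersurfaces in random position}

\subsection{Two weighted counts}
Let $X_1,\dots,X_d$ be convex hypersurfaces with definite second fundamental forms. Let $P_i\subset\Omega_k(X_i)$ be patches, and let $K_i,L_i$ be the functions given by Proposition \ref{prop:curv}. We transport these functions, and the vectors $x_i,\nu_i$, to $g_iP_i$. For $\Lambda\in\bigcap_ig_iP_i$, put
\[
J(\Lambda)=|\det(\nu_1\otimes x_1,\dots,\nu_d\otimes x_d)|.
\]
By Lemma \ref{lem:sard}, almost surely the intersection is finite and $J>0$ on it. Our first estimate is deterministic.

\begin{lemma}\label{lem:packing}
Let $\Sigma\subset\bigcap_ig_iP_i$ be a finite set of diameter $r>0$. Suppose that $K_i\le t_i$ and $L_i\le\lambda$ on $\Sigma$ for all $i$, where $1\le t_i\le\lambda$. Then
\[
\sum_{\Lambda\in\Sigma}J(\Lambda)\lesssim\Phi(r):=\min(1,\lambda r)\prod_{i=1}^d\max(1,t_ir).
\]
\end{lemma}

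\begin{proof}
Identify $\Sigma$ with a subset of $\R^d$, using the graph chart centered at one of its points. For $y\in\Sigma$, let $n_i(y)\in\R^d$ represent the covector $A\mapsto\ip{\nu_i}{Ax_i}$ in this chart. Then $|n_i(y)|\asymp1$ and $|\det(n_1(y),\dots,n_d(y))|\asymp J(y)$. By Proposition \ref{prop:curv}(1), we can change the sign of each $n_i(y)$, if necessary, so that
\[
\ip{n_i(y)}{y'-y}\le c\,t_i|y'-y|^2\qquad\text{for all }y'\in\Sigma,
\]
where $c=c(n)$. For numbers $0<s_i\le1/t_i$, consider the parallelepipeds
\[
Q_y=y+\frac1{3cd}\sum_{i=1}^d[0,s_i]\,n_i(y),\qquad\mathrm{vol}(Q_y)\asymp J(y)\prod_is_i .
\]
Every $z\in Q_y$ satisfies $\ip{z-y}{y'-y}\le|y'-y|^2/3$. So $z$ is strictly closer to $y$ than to any other point of $\Sigma$, and the $Q_y$ are pairwise disjoint.

If $\lambda r\ge1$, take $s_i=\min(r,1/t_i)$. All the $Q_y$ lie in a ball of radius $O(r)$, and comparing volumes gives the claim.

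If $\lambda r<1$, take $s_i=1/\lambda$. Let $e$ be the unit vector pointing from a point $y_1\in\Sigma$ to another point of $\Sigma$. The first inequality in Proposition \ref{prop:curv}(1), used with both signs, gives $|\ip{n_i(y_1)}{e}|\lesssim\lambda r$. The second inequality extends this bound to all $y\in\Sigma$. Thus all the $Q_y$ lie in the intersection of a ball of radius $O(1/\lambda)$ with a slab of width $O(r)$. Comparing volumes gives $\sum J\lesssim\lambda r$.
\end{proof}

The second estimate holds on average.

\begin{lemma}\label{lem:pairs}
Let $E_i\subset P_i$ be Borel sets and let $0<r\le1$. Suppose that $|E_1\cap B_r|\le\beta r^{d-1}$ for every ball $B_r$. Put
\[
T_r=\sum\frac1{J(\Lambda)J(\Lambda')},
\]
where the sum is over the pairs $\Lambda,\Lambda'\in\bigcap_ig_iE_i$ with $r/2<\dist(\Lambda,\Lambda')\le r$. Then
\[
\E T_r\lesssim\sqrt\beta\,\prod_{i=1}^d|E_i| .
\]
\end{lemma}

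\begin{proof}
We may assume that $r\le2\kappa$ and that every $|E_i|$ is positive, since otherwise $T_r=0$ almost surely. By \eqref{eq:poincare}, almost surely each $\Lambda\in\bigcap_ig_iE_i$ is a density point of $g_iE_i$ in $g_i\Omega_k(X_i)$ for every $i$. The part of $\bigcap_ig_iE_i^\epsilon$ near such a transverse intersection point has volume $(1+o(1))(2\epsilon)^d/J(\Lambda)$. Hence
\[
T_r\le\liminf_{\epsilon\to0}\ (2\epsilon)^{-2d}\,\mathrm{vol}\Big\{(\Lambda,\Lambda')\in\Big(\bigcap_ig_iE_i^\epsilon\Big)^2:\ \frac r3<\dist(\Lambda,\Lambda')<2r\Big\}.
\]

Fix $\Lambda_0$. Let $\mathcal A$ be the set of operators $A:\Lambda_0\to\Lambda_0^\perp$ whose graphs are at distance between $r/3$ and $2r$ from $\Lambda_0$, so that $\|A\|\asymp r$ on $\mathcal A$. Write the probability in Lemma \ref{lem:two}, for $E=E_i$ and $A_0=A$, as $\epsilon^2|E_i|\,r^{-1}p_i^\epsilon(A)$. Fatou's lemma, independence and invariance give
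\[
\E T_r\lesssim\prod_i|E_i|\cdot\liminf_{\epsilon\to0}\ r^{-d}\int_{\mathcal A}\prod_ip_i^\epsilon(A)\,dA .
\]

By Lemma \ref{lem:two}, $p_i^\epsilon\lesssim W$ almost everywhere. The function $W$ is homogeneous of degree zero. For $\|A\|\asymp1$, the number $\sigma(A)$ is bounded below by a constant times the absolute value of a maximal minor of $A$. Every power of the logarithm of a nonzero polynomial is locally integrable, so $\int_{\mathcal A}W^{2d-1}\lesssim r^d$.

For small $\epsilon$, the pairs of points of $E_1^\epsilon$ at distance less than $2r$ form a set of volume $O(\epsilon|E_1|\cdot\epsilon\beta r^{d-1})$. This implies $\int_{\mathcal A}p_1^\epsilon\lesssim\beta r^d$. By the Cauchy--Schwarz inequality,
\[
\int_{\mathcal A}\prod_ip_i^\epsilon\lesssim\int_{\mathcal A}(p_1^\epsilon)^{1/2}\,W^{d-1/2}\lesssim\sqrt\beta\,r^d .\qedhere
\]
\end{proof}

\subsection{The fourth moment}

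\begin{thm}\label{thm:main}
For all convex hypersurfaces $X_1,\dots,X_d\subset\RP^n$ we have $\E N^4\lesssim1$.
\end{thm}

\begin{proof}
\emph{Reductions.} Every convex hypersurface is a smooth limit of convex hypersurfaces with definite second fundamental form: in an affine chart, add a small multiple of the Euclidean norm to its gauge function. By Lemma \ref{lem:sard} and the implicit function theorem, almost surely every common tangent persists under such an approximation. By Fatou's lemma we may therefore assume that all the second fundamental forms are definite. By Minkowski's inequality, it suffices to count the points of $\bigcap_ig_iP_i$ for fixed patches $P_1,\dots,P_d$.

Almost surely all the $L_i$ are finite at these points. We sort the points according to powers of two $1\le t_1,\dots,t_d\le\lambda$ with
\[
t_i/2<K_i\le t_i,\qquad\lambda/2<\max_iL_i\le\lambda,
\]
and according to an index at which the maximum is attained. For each $\lambda$ there are $O((1+\log\lambda)^d)$ classes. We will show that the number $N_*$ of points in a class satisfies
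\begin{equation}\label{eq:class}
\E N_*^4\lesssim\lambda^{-1/2}.
\end{equation}
The theorem then follows from Minkowski's inequality, because the sum of $(1+\log\lambda)^d\lambda^{-1/8}$ over the powers of two converges.

Renumber so that the maximum is attained at $i=1$. Let $E_i\subset P_i$ be defined by $t_i/2<K_i\le t_i$ and $L_i\le\lambda$, with the additional condition $L_1>\lambda/2$ when $i=1$. We may take $N_*=\#\bigcap_ig_iE_i$. By Proposition \ref{prop:curv}(2),
\begin{equation}\label{eq:sizes}
|E_i|\lesssim t_i^{-2},\qquad|E_1|\lesssim\lambda^{-1},\qquad|E_1\cap B_r|\lesssim r^{d-1}\min\Big(1,\frac1{\lambda r}\Big).
\end{equation}
In particular \eqref{eq:poincare} gives $\PP(N_*=1)\le\E N_*\lesssim\lambda^{-1}$.

\emph{Choice of a scale.} Suppose that $N_*\ge2$. Among the subsets of $\bigcap_ig_iE_i$ with at least two points, choose $\Sigma$ maximizing $\#\Sigma/(\diam\Sigma)^{1/16}$. Put $m=\#\Sigma$ and $\rho=\diam\Sigma$. The whole intersection has diameter at most $1$, so $N_*\le m\rho^{-1/16}$.

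By maximality, a subset of diameter at most $2^{-16}\rho$ has at most $m/2$ points. (This also holds for singletons, since $m\ge2$.) Hence at least $m^2/2$ ordered pairs of points of $\Sigma$ are at distance greater than $2^{-17}\rho$. We apply the Cauchy--Schwarz inequality over these pairs, and then Lemma \ref{lem:packing}:
\[
\frac{m^4}4\le\Big(\sum_{\Lambda\in\Sigma}J(\Lambda)\Big)^2\sum_{2^{-17}\rho<r<2\rho}T_r\lesssim\Phi(\rho)^2\sum_{2^{-17}\rho<r<2\rho}T_r .
\]
Here and below $r$ runs over $1,\frac12,\frac14,\dots$. Since $\Phi(\rho)\asymp\Phi(r)$ when $\rho\asymp r$, we obtain
\begin{equation}\label{eq:sum}
\E N_*^4\lesssim\lambda^{-1}+\sum_rr^{-1/4}\,\Phi(r)^2\,\E T_r .
\end{equation}

\emph{Summation over the scales.} We use Lemma \ref{lem:pairs} and \eqref{eq:sizes}. If $\lambda r\le1$, then $\Phi(r)=\lambda r$ and $\E T_r\lesssim\lambda^{-1}$. Thus
\[
\Phi(r)^2\,\E T_r\lesssim\lambda r^2\le(r/\lambda)^{1/2}.
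\]
If $\lambda r>1$, then $\max(1,t_ir)^2|E_i|\lesssim1$ for all $i$. For $i=1$ we have the better bound
\[
\max(1,t_1r)^2|E_1|\lesssim\max(\lambda^{-1},r^2)\le r .
\]
We can also take $\beta\lesssim1/(\lambda r)$. So in this case too
\[
\Phi(r)^2\,\E T_r\lesssim r\,(\lambda r)^{-1/2}=(r/\lambda)^{1/2}.
\]
The sum in \eqref{eq:sum} is therefore $O(\lambda^{-1/2}\sum_rr^{1/4})=O(\lambda^{-1/2})$. This proves \eqref{eq:class}.
\end{proof}

\subsection{Intrinsic volumes and the average}
We recall the following properties of the intrinsic volumes $v_0(C),\dots,v_{n+1}(C)$ of a closed convex cone $C\subset\R^{n+1}$ \cite[Section 6.5]{SchW}. In the spherical indexing used in \cite{KL}, $v_{j+1}$ is written $V_j$. The $v_j$ are nonnegative and continuous in the Hausdorff metric. If $C$ is not a linear subspace, the Gauss--Bonnet relation holds:
\[
\sum_{j\text{ even}}v_j(C)=\sum_{j\text{ odd}}v_j(C)=\frac12 .
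\]
Finally, a half-space of a $j$-dimensional subspace has $v_{j-1}=v_j=1/2$.

\begin{prop}\label{prop:mean}
For convex hypersurfaces, $\E N\le\delta_{k,n}\cdot2^d$. The constant is optimal for every $k$ and $n$.
\end{prop}

\begin{proof}
Let $C$ be a convex cone whose boundary lies over $X$. By \cite[Section 3.1]{KL},
\[
\frac{|\Omega_k(X)|}{|\Sch(k,n)|}=4\,v_{n-k}(C).
\]
The Gauss--Bonnet relation shows that this ratio is at most $2$. A half-space of an $(n-k)$-dimensional subspace is a limit of pointed cones, and hence of cones over smooth strictly convex bodies. Along such a sequence the ratio tends to $2$. Both claims now follow from the equality in \eqref{eq:KL}.
\end{proof}

\section{Arbitrary submanifolds}

For a smooth submanifold $X$, let $|\Omega_k(X)|$ denote the $(d-1)$-dimensional Hausdorff measure of $\Omega_k(X)$. It is finite when $X$ is compact. In general we use the convention $0\cdot\infty=0$.

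\begin{thm}\label{thm:general}
For all smooth embedded submanifolds $X_1,\dots,X_d\subset\RP^n$ of positive codimension,
\[
\E N=\delta_{k,n}\prod_{i=1}^d\frac{|\Omega_k(X_i)|}{|\Sch(k,n)|}.
\]
Moreover, $|\Omega_k(X_i)|$ is the integral of the Jacobian of $\psi_i$ over $\widetilde\Omega_k(X_i)$.
\end{thm}

\begin{proof}
Let $R_i\subset\widetilde\Omega_k(X_i)$ be the open set on which $\psi_i$ is an immersion. Replacing $\Omega_k(X_i)$ by $\psi_i(R_i)$ does not change the left-hand side, by Lemma \ref{lem:sard}. It does not change the right-hand side either, by the area formula. Each $\psi_i(R_i)$ is a countable disjoint union of Borel subsets of coisotropic hypersurfaces. Summing \eqref{eq:poincare} over these subsets proves the first claim.

Two distinct points of $R_i$ over the same flat have non-proportional normals, because $\nu\otimes x$ determines $[x]$ and $[\nu]$. The corresponding sheets are therefore transverse. So the multiple points of $\psi_i|_{R_i}$ lie in countably many submanifolds of dimension $d-2$, and the second claim follows from the area formula.
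\end{proof}

\begin{remark}
For a hypersurface, the Jacobian of $\psi$ is computed in the proof of \cite[Proposition 3.1]{KL}. The curvature integral for $|\Omega_k(X)|$ given in \cite[Section 5]{KL} is therefore valid for every smooth hypersurface.
\end{remark}

\section{Convex bodies that often have many common tangents}

\begin{thm}\label{thm:lower}
For every $k$ and every large $m$, there are convex hypersurfaces $X_1,\dots,X_d\subset\RP^n$ such that $\PP(N\ge m)\gtrsim m^{-\min\{2n,9\}}$. In particular, $\E N^p$ has no universal bound when $p>\min\{2n,9\}$.
\end{thm}

The flats tangent to the first $d-1$ hypersurfaces form a curve. We arrange that an arc of this curve is almost tangent to the last hypersurface, and then add small oscillations to that hypersurface. Since $N$ depends only on the elements $g_d^{-1}g_i$, we take $g_d=1$ throughout.

\subsection{Oscillating support functions}
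We work in the standard affine chart $\R^n$. Its unit sphere $S$ is a metric sphere of $\RP^n$. For a smooth, $C^2$-small function $\varphi$ on $S$, let $X_\varphi$ be the convex hypersurface with support function $1+\varphi$. For a flat $\Lambda$ close to $\Omega_k(S)$, put
\[
F_\varphi(\Lambda)=\max_\theta\big(\ip{\theta}{\Lambda}-1-\varphi(\theta)\big).
\]
The maximum is over the unit vectors $\theta\in\R^n$ orthogonal to the direction of $\Lambda$, so that $\ip{\theta}{\cdot}$ is constant on $\Lambda$. Projecting along $\Lambda$, we see that $\Lambda$ is tangent to $X_\varphi$ exactly when $F_\varphi(\Lambda)=0$.

The function being maximized is a $C^2$-small perturbation of a height function on a sphere. Its maximizer $\theta=\theta(\Lambda,\varphi)$ is therefore its only critical point near the top of that sphere, and it depends smoothly on parameters.

Fix a small $\gamma=\gamma(n)>0$. For $\omega\ge1$, the function
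\[
\varphi^\omega=\varphi+\gamma\omega^{-2}\cos(\omega\theta_1)
\]
is again $C^2$-small.

\begin{lemma}\label{lem:wiggle}
Let $\Lambda(s)$, $s\in I$, be an arc of flats parametrized by $s=\theta_1(\Lambda(s),\varphi)$. If $|F_\varphi|<\gamma\omega^{-2}$ on the arc, then at least $\omega|I|/\pi-2$ of its flats are tangent to $X_{\varphi^\omega}$.
\end{lemma}

\begin{proof}
At $s=j\pi/\omega$, the oscillating term has a critical point at $\theta(\Lambda(s),\varphi)$. So the maximizer is the same for $\varphi$ and $\varphi^\omega$, and $F_{\varphi^\omega}=F_\varphi-(-1)^j\gamma\omega^{-2}$ at this flat. These values alternate in sign.
\end{proof}

\subsection{The construction}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $\Lambda_0\in\Omega_k(S)$. Complete the normal $n_1$ of $\Omega_k(S)$ at $\Lambda_0$ to a basis $n_1,\dots,n_d$ of $T_{\Lambda_0}\G$ consisting of rank one operators. The vectors $A_2,\dots,A_d$ of the dual basis span $T_{\Lambda_0}\Omega_k(S)$. The map $\theta(\cdot,0):\Omega_k(S)\to S$ is a submersion. After renumbering and rotating the coordinates, we may thus assume that $\theta_1(\Lambda_0,0)=0$ and that $\theta_1(\cdot,0)$ has nonzero derivative along $A_d$.

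Let $X_1=S$. For $2\le i\le d-1$, let $X_i$ be a rotated copy of $S$ such that $\Omega_k(X_i)$ passes through $\Lambda_0$ with normal $n_i$. Put $\varphi_a=\sum_{j=0}^4a_j\theta_1^j$. For $g=(g_1,\dots,g_{d-1})$ near the identity and $a$ near $0$, the flats near $\Lambda_0$ that are tangent to $g_1X_1,\dots,g_{d-1}X_{d-1}$ form an arc. We parametrize it by $s=\theta_1(\cdot,\varphi_a)$, with $s$ in a fixed interval around $0$.

Let $F(s,g,a)$ be the value of $F_{\varphi_a}$ along this arc. It is a smooth function, and $F(s,g,0)=0$ whenever $g_1$ fixes the center of $S$. Differentiating the maximum, we find
\begin{equation}\label{eq:jets}
\partial_{a_j}F(s,1,0)=-s^j .
\end{equation}

\emph{The exponent $2n$.} Take $a=0$ and $X_d=X_{\varphi_0^\omega}$. Consider the event that $g$ lies in a fixed small neighborhood of the identity and that $g_1$ moves the center of $S$ by at most $c\,\omega^{-2}$, where $c=c(n)$ is small. This event has probability $\gtrsim\omega^{-2n}$. On it we have $|F|<\gamma\omega^{-2}$ along the whole arc, so $N\gtrsim\omega$ for large $\omega$ by Lemma \ref{lem:wiggle}. It remains to take $\omega\asymp m$.

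\emph{The exponent $9$.} Write $a'=(a_0,\dots,a_3)$ and $\mathbf F=(F,\partial_sF,\partial_s^2F,\partial_s^3F)$. By \eqref{eq:jets} and the implicit function theorem, for small $a_4$ the equation $\mathbf F(0,1,a)=0$ has a solution $a'=O(a_4^2)$. At this solution $\partial_s^4F=-24a_4+O(a_4^2)$. Fix a small $a_4\ne0$. On a small product neighborhood of the corresponding point $(0,1,a')$, we have $|\partial_s^4F|\asymp1$, and the map $(s,g,a')\mapsto(s,g,\mathbf F)$ is a diffeomorphism onto its image.

For small $\ell>0$, consider the subset of this neighborhood defined by
\[
|\partial_s^jF|\le\ell^{4-j},\qquad j=0,1,2,3 .
\]
It has measure $\gtrsim\ell^{4+3+2+1}=\ell^{10}$. Its sections in the variable $s$ have length $O(\ell)$, because $|\partial_s^4F|\asymp1$. By Fubini's theorem there is a value of $a'$ for which, with probability $\gtrsim\ell^9$ in $g$, the section is nonempty.

For such $g$, Taylor's formula gives $|F|\lesssim\ell^4$ on an interval of length $\ell$. Take $X_d=X_{\varphi_a^\omega}$ with $\omega=c\,\ell^{-2}$ and $c=c(n)$ small. Lemma \ref{lem:wiggle} gives $N\gtrsim1/\ell$, and it remains to take $\ell\asymp1/m$.
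\end{proof}

\end{document}
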